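\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}^2}
\newcommand{\vnt}{\bar{\otimes}}

\title{Weak Injectivity of Subfactors and Norms of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Popa proved that the index of an extremal subfactor is the squared norm of a graph, provided that the subfactor is the range of a norm one projection defined on an atomic representation with an invariant trace. We show that the trace is superfluous and we determine how far atomicity can be relaxed. The index is the squared norm of a graph if and only if such a projection exists on some representation without irreducible direct summands. In particular, a projection on any representation of type I suffices. The same restriction on the index follows for limits of reducible commuting squares. Whether it holds for all irreducible hyperfinite subfactors remains open.
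\end{abstract}
\maketitle

\section*{Introduction}
Norms of graphs have accompanied the index of subfactors since its introduction in \cite{Jon83}. Let $\EE$ denote the set of squared norms of connected bipartite graphs, finite or infinite. Below $4$ it consists exactly of the admissible values of the index, and it contains $4$ and $[2+\sqrt5,\infty)$. In between it is countable, although every number there is the index of an irreducible subfactor \cite{Pop93}. For the hyperfinite factor $R$ the set $\mathcal{C}(R)$ of indices of irreducible subfactors is unknown, and Popa asked in \cite{Pop21} whether it equals $\EE$. Commuting squares provide many of its elements \cite{Sch,Bis94}, and J.~Wan and J.~Wu recently showed that it contains $[16,\infty)$ \cite{WW26}.

Less is known about restrictions. Obstructions coming from finite dimensional approximation were studied in \cite{PP91}, and a general approach to the inclusion $\mathcal{C}(R)\subseteq\EE$ was proposed in \cite{Pop21}. Let $N\subset M$ be II$_1$ factors of finite index, with trace preserving expectation $E$. A \emph{representation} of $N\subset M$ is an inclusion of von Neumann algebras $\cN\subset\cM$, with a normal conditional expectation $\cE$ and a normal unital embedding $M\subset\cM$, such that
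\[\cE|_M=E\qquad\text{and}\qquad\cM=\operatorname{span}M\cN.\]
We say that $N\subset M$ is \emph{weakly injective} in this representation if there is a norm one projection $\Phi\colon\cM\to M$ with $\Phi\circ\cE=E\circ\Phi$. The representation is \emph{atomic} if $\cN$ and $\cM$ are direct sums of type I factors. It then has an inclusion graph $\Lambda$. It is \emph{Tracial} if $\cE$ preserves a normal semifinite faithful trace. By \cite[Theorem 1.1]{Pop21}, an extremal subfactor which is weakly injective in an atomic Tracial representation satisfies $[M:N]=\|\Lambda\|^2$.

Atomic representations need not be Tracial, as is shown in the same paper. This leaves open whether the trace is needed and, more generally, which representations force the index into $\EE$. We answer both questions. Write $[M:N]_0$ for the minimal index.

\begin{thmintro}\label{intro:atomic}
If $N\subset M$ is weakly injective in an atomic representation with graph $\Lambda$, then
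\[[M:N]_0\leq\|\Lambda\|^2\leq[M:N].\]
In particular $[M:N]=\|\Lambda\|^2$ if $N\subset M$ is extremal, whether or not the representation is Tracial.
\end{thmintro}

For diffuse centres the equality with the norm fails already in type I (see Section \ref{sec:trees}). The restriction on the index nevertheless survives, and the type of the algebras plays no role in it. We call $\cN\subset\cM$ \emph{irreducible on} a projection $z\in Z(\cN)\cap Z(\cM)$ if
\[(\cN'\cap\cM)z=Z(\cN)z=Z(\cM)z,\]
and \emph{nowhere irreducible} if this happens only for $z=0$. We call it \emph{locally trivial} if $1$ is a sum of projections $p\in\cN'\cap\cM$ with $p\cM p=\cN p$.

\begin{thmintro}\label{intro:main}
Let $N\subsetneq M$ be an extremal inclusion of II$_1$ factors of finite index. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $[M:N]\in\EE$;
\item[(ii)] $N\subset M$ is weakly injective in a locally trivial representation;
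\item[(iii)] $N\subset M$ is weakly injective in a nowhere irreducible representation.
\end{enumerate}
They hold whenever $N\subset M$ is weakly injective in a representation with $\cN$ of type I.
\end{thmintro}

The implication (iii)$\implies$(i) comes from a description of what happens at the remaining values of the index.

\begin{thmintro}\label{intro:gap}
Let $N\subset M$ be extremal with $[M:N]\notin\EE$. Every representation of it is irreducible on a projection $z\in Z(\cN)\cap Z(\cM)$ with the following property: $\Phi(z)=1$ for each norm one projection $\Phi\colon\cM\to M$ such that $\Phi\circ\cE=E\circ\Phi$.
\end{thmintro}

We do not decide whether $\mathcal{C}(R)\subseteq\EE$. Theorem \ref{intro:main} shows that this inclusion is equivalent to condition (iii) for all proper irreducible subfactors of $R$ of finite index.

In Section \ref{sec:prelim} we fix notation and quote the results we use. Section \ref{sec:graph} attaches a weighted graph to an inclusion with arbitrary centres. Theorem \ref{intro:atomic} is proved in Section \ref{sec:atomic} and Theorem \ref{intro:gap} in Section \ref{sec:small}. In Section \ref{sec:construction} we build a locally trivial representation out of any graph of the right norm, which completes Theorem \ref{intro:main}. Section \ref{sec:examples} contains an application to commuting squares and two examples.

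\section{Preliminaries}\label{sec:prelim}
\subsection{Markov inclusions}\label{sec:markov}
Let $\cE\colon\cM\to\cN$ be a normal conditional expectation. A \emph{basis} for $\cE$ is a finite family $(m_i)$ in $\cM$ such that $x=\sum_im_i\cE(m_i^*x)$ for all $x\in\cM$. No orthogonality is required. The \emph{index} $\sum_im_im_i^*$ is central and independent of the basis \cite{PP86,Wat90}. If it is a scalar $\alpha$, we call the inclusion \emph{$\alpha$-Markov}. These notions make sense for unital $C^*$-algebras, and Jones' theorem holds in that generality \cite{Jon83,Wat90}: a scalar index belongs to
\[\mathcal{J}=\{4\cos^2(\pi/n)\mid n\geq3\}\cup[4,\infty).\]

Fix an $\alpha$-Markov inclusion of von Neumann algebras. Passing to the basis formed by $1$ and the elements $m_i-\cE(m_i)$, we assume that $m_1=1$. Put $\cQ=\cN'\cap\cM$ and
\[\cF(x)=\sum_im_ixm_i^*,\qquad x\in\cQ.\]
For $y\in\cM$ we have $y\cF(x)=\sum_{i,j}m_j\cE(m_j^*ym_i)xm_i^*=\cF(x)y$. Thus $\cF$ maps $\cQ$ to $Z(\cM)$, while $\cE$ maps $\cQ$ to $Z(\cN)$. The Pimsner--Popa inequality and the choice of $m_1$ give
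\begin{equation}\label{eq:PP}
\cE(x)\geq\alpha^{-1}x,\qquad\cF(x)\geq x\qquad(x\in\cQ_+),\qquad\cF(1)=\alpha.
\end{equation}

\begin{lemma}\label{lem:nowhere}
Let $\alpha>1$. If $\cN\subset\cM$ is locally trivial, or if $\cN$ is of type I, then $\cN\subset\cM$ is nowhere irreducible.
\end{lemma}
\begin{proof}
Suppose that the inclusion is irreducible on $z\neq0$. It suffices to find a non-zero projection $z'\in Z(\cN)z$ with $\cM z'=\cN z'$, for then $z'=\sum_im_i\cE(m_i^*z')=\alpha z'$, which is absurd. In the locally trivial case take $z'=pz\neq0$ with $p\cM p=\cN p$. In the type I case choose $z'$ so that $\cN z'=\mathsf{B}(\mathcal{H})\vnt Z(\cN)z'$. Then $\cM z'=\mathsf{B}(\mathcal{H})\vnt P$. As $Z(\cN)z'$ is central in $\cM z'$, the algebra $P$ commutes with $\cN z'$, so $P=Z(\cN)z'$.
\end{proof}

\subsection{Representations and the minimal index}\label{sec:reps}
For a subfactor $N\subset M$ we write $\alpha=[M:N]$ and $\delta=\alpha^{1/2}$, and $\tau$ is the trace. A basis for $E$ is also a basis for $\cE$ in any representation, so representations are $\alpha$-Markov inclusions. A norm one projection $\Phi\colon\cM\to M$ is completely positive and $M$-bimodular. It satisfies $\Phi\circ\cE=E\circ\Phi$ as soon as $\Phi(\cN)\subseteq N$, since both sides then send $xy$ to $E(x)\Phi(y)$ for $x\in M$ and $y\in\cN$.

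The minimal index $[M:N]_0$ is the least index of a conditional expectation of $M$ onto $N$. It equals $[M:N]$ precisely when $N\subset M$ is extremal \cite{Hia88,PP86}. Irreducible subfactors are extremal.

\subsection{Graphs of small norm}
Graphs may have multiple edges, and a double edge counts as a cycle. We need the following facts.
\begin{enumerate}
\item[(G1)] The set $\EE$ is closed and contains $\mathcal{J}\cap[1,4]$ and $[2+\sqrt5,\infty)$. See \cite{She89,GHJ} and the introduction of \cite{Pop21}.
\item[(G2)] A finite connected bipartite graph of squared norm less than $2+\sqrt5$ is a cycle or a tree with at most four leaves. This is contained in the classification of such graphs \cite{CDG82,BN89,GHJ}.
\item[(G3)] A connected graph of finite norm $\delta$ carries a strictly positive eigenfunction of its adjacency matrix with eigenvalue $\delta$, not necessarily square summable. For finite graphs this is the Perron--Frobenius theorem, and for infinite ones see \cite{Pru64}.
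\end{enumerate}

\section{The graph of a Markov inclusion}\label{sec:graph}
Throughout this section $\cN\subset\cM$ is an $\alpha$-Markov inclusion. The projections $\Phi$ we are interested in are usually singular, so we avoid direct integrals and work with finite partitions of unity.

\subsection{Diagonalization of the relative commutant}
\begin{lemma}\label{lem:sheets}
Let $Z\subset\cD$ be abelian von Neumann algebras and let $P\colon\cD\to Z$ be a conditional expectation with $P(x)\geq\alpha^{-1}x$ for $x\geq0$. Then $1$ is a sum of at most $\alpha$ projections $p\in\cD$ such that $\cD p=Zp$.
\end{lemma}
\begin{proof}
Call such projections thin, and let $z(p)$ be the least projection of $Z$ above $p$. The spectral projection of $P(p)$ for $[0,\alpha^{-1})$ is orthogonal to $p$, hence
\begin{equation}\label{eq:support}
P(p)\geq\alpha^{-1}z(p).
\end{equation}
If $p$ is not thin, there is a projection $q\leq p$ with $z(q)z(p-q)\neq0$. Cutting $q$ or $p-q$ by a projection of $Z$, we find a non-zero $p'\leq p$ with $\|P(p')\|\leq\frac12\|P(p)\|$. By \eqref{eq:support} this cannot be repeated indefinitely, so each non-zero projection dominates a non-zero thin one.

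The sum of a maximal family of thin subprojections of $p$ with orthogonal $Z$-supports is therefore a thin projection with support $z(p)$. By \eqref{eq:support}, removing it from $p$ lowers $P(p)$ by at least $\alpha^{-1}z(p)$. Starting from $p=1$, we reach $0$ in at most $\alpha$ steps.
\end{proof}

\begin{proposition}\label{prop:diagonal}
There is a maximal abelian subalgebra $\cD\subset\cQ$ such that
\begin{equation}\label{eq:central}
\cE(xy)=\cE(yx),\qquad x\in\cD,\ y\in\cM.
\end{equation}
Moreover, $1$ is a sum of at most $\alpha^2$ projections $p_j\in\cD$ with $\cD p_j=Z(\cN)p_j=Z(\cM)p_j$.
\end{proposition}
\begin{proof}
Equivalent projections of $\cQ$ have the same $Z(\cN)$-support. By \eqref{eq:PP} and \eqref{eq:support}, an orthogonal family of non-zero equivalent projections has at most $\alpha$ members, so $\cQ$ is finite.

Choose normal semifinite faithful traces $\omega$ on $Z(\cN)$ and $\Tr$ on $\cQ$. Let $\cD$ be a maximal abelian subalgebra of $\cQ$ containing the spectral projections of the density of $\omega\circ\cE|_{\cQ}$ with respect to $\Tr$. For a unitary $u\in\cD$ we get $\omega(z\cE(uyu^*))=\omega(z\cE(y))$ for all $z\in Z(\cN)_+$ and $y\in\cQ_+$. This proves \eqref{eq:central} for $y\in\cQ$.

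For $x\in\cD$ put $x'=\sum_im_i\cE(xm_i^*)$. Then for any $y\in\cM$
\[\cE(yx')=\sum_i\cE(ym_i)\cE(xm_i^*)=\cE\Bigl(x\sum_i\cE(ym_i)m_i^*\Bigr)=\cE(xy).\]
It follows that $\cE(y(nx'-x'n))=0$ for $n\in\cN$, so $x'\in\cQ$ because $\cE$ is faithful. By the previous paragraph $\cE(y(x'-x))=0$ for all $y\in\cQ$. Thus $x'=x$, which is \eqref{eq:central}.

Finally, $\cD$ contains both centres. Apply Lemma \ref{lem:sheets} to $\cE|_{\cD}$ and to $\alpha^{-1}\cF|_{\cD}$, and take the common refinement of the two partitions.
\end{proof}

\subsection{Weights of edges}
Write $\cD=C(\Omega)$, $Z(\cN)=C(V_-)$ and $Z(\cM)=C(V_+)$. The inclusions of the centres into $\cD$ give surjections $\Omega\ni e\mapsto e^{\pm}\in V_{\pm}$. We regard $\Omega$ as the set of edges of a bipartite graph with vertex set $V=V_-\sqcup V_+$. Each of the two maps sends the clopen set corresponding to $p_j$ homeomorphically onto a clopen set. Hence, with
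\[a=\sum_j\cE(p_j)p_j,\qquad b=\sum_j\cF(p_j)p_j,\qquad d=(ab)^{1/2},\]
we have for $x\in\cD$
\begin{equation}\label{eq:weights}
\cE(x)(v)=\sum_{e^-=v}a(e)x(e),\qquad\cF(x)(w)=\sum_{e^+=w}b(e)x(e).
\end{equation}
By \eqref{eq:PP} the functions $a$, $b$ and $d$ are invertible. Let $A$ be the symmetric matrix whose $(v,w)$ entry is the sum of $d(e)$ over the edges joining $v$ and $w$. It acts on $C(V)$. Its restriction to a connected component $\Gamma$ of the graph will be denoted by $A_\Gamma$, and $\|A_\Gamma\|$ is the norm on $\ell^2(\Gamma)$.

\begin{lemma}\label{lem:weights}
We have $d(e)^2\in\mathcal{J}$ for every edge $e$, and $\|A_\Gamma\|^2\leq\alpha$ for every component $\Gamma$.
\end{lemma}
\begin{proof}
Let $p=p_j$ be the projection with $p(e)=1$. The algebras $\cN p\subset p\cM p$ have the common centre $\cD p$, and $\cE_p(x)=a^{-1}\cE(x)p$ is a conditional expectation between them. For $x\in p\cM p$, \eqref{eq:central} gives
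\[\sum_ipm_ip\,\cE(pm_i^*x)=\sum_ipm_i\cE(m_i^*x)p=x.\]
So the elements $a^{1/2}pm_ip$ form a basis for $\cE_p$, and its index is $ap\cF(p)=d^2p$. Divide both algebras by the closed ideals generated by $\{x\in\cD p\mid x(e)=0\}$. As $\cE_p$ maps one ideal onto the other, we obtain a unital inclusion of $C^*$-algebras with an expectation of scalar index $d(e)^2$. Hence $d(e)^2\in\mathcal{J}$.

For finitely supported $f$ on $V_-$ and $g$ on $V_+$, formula \eqref{eq:weights} with $x=1$ yields
\[\Bigl|\sum_ed(e)f(e^-)g(e^+)\Bigr|^2\leq\sum_ea(e)|f(e^-)|^2\sum_eb(e)|g(e^+)|^2=\alpha\|f\|_2^2\|g\|_2^2.\qedhere\]
\end{proof}

\section{The case of atomic representations}\label{sec:atomic}
For inclusions with finite dimensional centres, the minimal index is the squared norm of a matrix, and it is attained by reweighting the expectation with a Perron--Frobenius vector (see \cite[Section 2.5]{Pop21} and \cite{GL19}). We use the same reweighting inside a representation and carry it to the subfactor with $\Phi$. Only the ratios of the vector along edges are needed, and this is why no trace appears.

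\begin{proposition}\label{prop:test}
Let $N\subset M$ be weakly injective in $\cN\subset\cM$. Suppose that $c\in\cD$ is positive and invertible, and that for some $r>0$
\begin{equation}\label{eq:schur}
\sum_{e^-=v}d(e)c(e)\leq r,\qquad\sum_{e^+=w}d(e)c(e)^{-1}\leq r\qquad(v\in V_-,\ w\in V_+).
\end{equation}
Then $[M:N]_0\leq r^2$.
\end{proposition}
\begin{proof}
Take the basis $(m_i)$ in $M$ and put $h=cda^{-1}$. By \eqref{eq:weights} and \eqref{eq:schur} we have $\cE(h)\leq r$ and $\cF(h^{-1})\leq r$. The element $k=\Phi(h)$ is positive and invertible, and lies in $N'\cap M$. Choi's inequality \cite{Cho74} gives $k^{-1}\leq\Phi(h^{-1})$. Therefore
\[\tau(k)=\Phi(\cE(h))\leq r,\qquad\sum_im_ik^{-1}m_i^*\leq\Phi(\cF(h^{-1}))\leq r.\]
The map $x\mapsto\tau(k)^{-1}E(k^{1/2}xk^{1/2})$ is a conditional expectation of $M$ onto $N$. The elements $\tau(k)^{1/2}m_ik^{-1/2}$ form a basis for it, because
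\[\sum_im_ik^{-1/2}E(m_i^*xk^{1/2})=\sum_im_iE(m_i^*xk^{1/2})k^{-1/2}=x.\]
Its index is $\tau(k)\sum_im_ik^{-1}m_i^*\leq r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:atomic}]
In an atomic representation $\cQ$ is a product of matrix algebras whose sizes are the multiplicities of the edges of $\Lambda$. So $\cD$ is the algebra of bounded functions on the edges of $\Lambda$. A minimal projection $p\in\cD$ satisfies $p\cM p=\cN p$, so $d=1$ by the proof of Lemma \ref{lem:weights}. The same lemma gives $\|\Lambda\|^2\leq[M:N]$.

Let $r>\|\Lambda\|$. On each component $\Gamma$ of $\Lambda$ choose a vertex $o$ and put
\[f=\sum_{n\geq0}r^{-n}A_\Gamma^n1_{\{o\}}\in\ell^2(\Gamma).\]
This function is strictly positive and $A_\Gamma f\leq rf$. Thus $c(e)=f(e^+)/f(e^-)$ satisfies \eqref{eq:schur} at all vertices of $\Lambda$. In particular $r^{-1}\leq c\leq r$, so $c$ is an invertible element of $\cD$. The vertices of $\Lambda$ are dense in $V$, so Proposition \ref{prop:test} applies and $[M:N]_0\leq r^2$. Now let $r$ decrease to $\|\Lambda\|$.
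\end{proof}

\section{Representations of small index}\label{sec:small}
For diffuse centres one cannot choose a root in every component in a continuous way. Below $2+\sqrt5$ the components are so thin that the constant function can replace the root.

\begin{proposition}\label{prop:small}
Let $\cN\subset\cM$ be $\alpha$-Markov with $4<\alpha<2+\sqrt5$.
\begin{enumerate}
\item The function $d^2$ takes values in $\{\alpha\}\cup\{4\cos^2(\pi/n)\mid3\leq n\leq6\}$.
\item The spectral projection $z$ of $d^2$ at $\alpha$ lies in $Z(\cN)\cap Z(\cM)$, and the inclusion is irreducible on $z$.
\item Suppose that $z=0$ and let $\varrho=\sup_\Gamma\|A_\Gamma\|$. Then $\varrho^2\in\EE$, and for every $r>\varrho$ there is a positive invertible $c\in\cD$ satisfying \eqref{eq:schur}.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If an edge $e$ meets no other edge, then $a(e)=1$ and $b(e)=\alpha$ by \eqref{eq:weights}, so $d(e)^2=\alpha$. Suppose that it meets another edge at a vertex $u$. As $d\geq1$, Lemma \ref{lem:weights} gives
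\[d(e)^2+1\leq\|A_\Gamma1_{\{u\}}\|_2^2\leq\alpha.\]
So $d(e)^2<1+\sqrt5<4\cos^2(\pi/7)$, and we know that $d(e)^2\in\mathcal{J}$.

(2) By the proof of (1), the clopen set $\{d^2=\alpha\}$ consists of edges which meet no other edge. Each map $e\mapsto e^\pm$ is thus injective on this set, and the set is the full preimage of its image. Hence $z$ lies in both centres and $\cD z=Z(\cN)z=Z(\cM)z$. Now $\cD z$ is both central and maximal abelian in $\cQ z$, so $\cQ z=\cD z$.

(3) We first unfold the weighted graph, as is done for Coxeter graphs in \cite{Lus83}. Write
\[A_\Gamma=\sum_{n=3}^62\cos(\pi/n)A_n,\]
where $A_n$ counts the edges of weight $2\cos(\pi/n)$. Let $B_n$ be the adjacency matrix of the path with $n-1$ vertices, acting on the corresponding leg of $\bigotimes_{n=3}^6\mathbb{C}^{n-1}$. Then $\tilde A=\sum_nA_n\otimes B_n$ is the adjacency matrix of a bipartite graph. Diagonalizing the $B_n$, we see that $\tilde A$ is a direct sum of operators $\sum_n\beta_nA_n$ with $|\beta_n|\leq2\cos(\pi/n)$, one of which is $A_\Gamma$. The $A_n$ have non-negative entries, so $\|\tilde A\|=\|A_\Gamma\|$. Thus $\varrho^2$ is a supremum of elements of $\EE$, and $\varrho^2\in\EE$ by (G1).

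Since $d\geq1$, the unweighted graph has squared norm at most $\alpha$. By (G2), a ball of radius $l$ in it has at most $4l+1$ vertices. The Cauchy--Schwarz inequality now gives
\[(A^l1)(u)=\|A_\Gamma^l1_{\{u\}}\|_1\leq(4l+1)^{1/2}\varrho^l,\qquad u\in V.\]
For $r>\varrho$ the series $f=\sum_{l\geq0}r^{-l}A^l1$ therefore converges in $C(V)$. We have $f\geq1$ and $Af\leq rf$, so $c(e)=f(e^+)/f(e^-)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:gap}]
By (G1) we have $4<\alpha<2+\sqrt5$. Take $z$ from Proposition \ref{prop:small}. The element $t=\Phi(1-z)$ commutes with $M$, so it is a scalar. Assume that $t>0$. Then $\cN(1-z)\subset\cM(1-z)$ is a representation of $N\subset M$ via $x\mapsto x(1-z)$, and the map $t^{-1}\Phi$ shows that $N\subset M$ is weakly injective in it. Part (3) of Proposition \ref{prop:small} applies to this representation. Extremality, Proposition \ref{prop:test} and Lemma \ref{lem:weights} give
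\[\alpha=[M:N]_0\leq\varrho^2\leq\alpha.\]
Hence $\alpha=\varrho^2\in\EE$, a contradiction.
\end{proof}

\section{Construction of a locally trivial representation}\label{sec:construction}
Let $\Lambda$ be a connected bipartite graph with $\|\Lambda\|=\delta=[M:N]^{1/2}$. In this section $V_-$ and $V_+$ are its two sets of vertices, and each edge $e$ is oriented from $e^-$ to $e^+$. The reversed edge is $\bar e$. Fix an eigenfunction $\mu$ as in (G3) and put $\kappa_e=\mu(e^+)/\mu(e^-)$. Then
\begin{equation}\label{eq:kappa}
\sum_{e^-=v}\kappa_e=\delta,\qquad\sum_{e^+=w}\kappa_e^{-1}=\delta,\qquad\delta^{-1}\leq\kappa_e\leq\delta.
\end{equation}
The algebra below is a variant of the Longo--Rehren and symmetric enveloping algebras \cite{LR95,Pop94,Mas00}. The opposite subfactor is replaced by the path model of $\Lambda$ \cite{Jon00}.

\subsection{Two actions of Temperley--Lieb diagrams}
Consider alternating words $Y$ in two letters $X$ and $\bar X$. There are two empty words, $\emptyset_-$ and $\emptyset_+$, and we think of $X$ as going from $-$ to $+$.

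Put $F(\emptyset_-)=N$, $F(\emptyset_+)=M$, $F(X)={}_NM_M$ and $F(\bar X)={}_MM_N$. Extend $F$ to all words by algebraic relative tensor products. Caps and cups act by the bimodule maps determined by
\begin{align*}
F(X\bar X)=M\ni x&\mapsto\delta^{1/2}E(x),&N\ni1&\mapsto\delta^{1/2}1,\\
F(\bar XX)=M\otimes_NM\ni x\otimes y&\mapsto\delta^{-1/2}xy,&M\ni1&\mapsto\delta^{-1/2}\sum_im_i\otimes m_i^*.
\end{align*}
We set $(x_1\otimes\dots\otimes x_n)^*=x_n^*\otimes\dots\otimes x_1^*$. Let $\Tr_F$ be $\tau$ on $F(\emptyset_-)$ and $\delta\tau$ on $F(\emptyset_+)$.

Let $G(Y)$ be the linear span of the paths of shape $Y$ in $\Lambda$, vertices being the paths of length zero. If $g$ is a step from $u$ to $u'$, a cap sends $g\bar g$ to $(\mu(u')/\mu(u))^{1/2}u$. It kills all other paths of length two. A cup sends $u$ to $\sum_g(\mu(u')/\mu(u))^{1/2}g\bar g$. The involution reverses paths, and $\Tr_G(u)=\mu(u)$.

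In both cases the zigzag identities hold and closed loops have value $\delta$, so shaded Temperley--Lieb diagrams act. Let $c_Y$ be the diagram of nested caps on $\bar YY$, and put
\[\langle\xi,\xi'\rangle=\Tr_F\bigl(F(c_Y)(\xi^*\otimes\xi')\bigr),\qquad\langle\gamma,\gamma'\rangle=\Tr_G\bigl(G(c_Y)(\gamma^*\gamma')\bigr).\]
The first form is a positive multiple of the usual inner product on a relative tensor product. For the second, paths are orthogonal and a path from $u$ to $u'$ has squared norm $(\mu(u)\mu(u'))^{1/2}$. Cups are adjoint to caps, and
\begin{equation}\label{eq:spherical}
\langle\xi,\xi'\rangle=\langle\xi'^*,\xi^*\rangle,\qquad\langle\gamma,\gamma'\rangle=\langle\gamma'^*,\gamma^*\rangle.
\end{equation}
For paths this is clear from the formula for the norm. For $F$ and a word of length one, both sides equal $\delta^{1/2}\tau(\xi^*\xi')$. For longer words one applies this equality to move the caps one at a time.

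\subsection{The algebra \texorpdfstring{$S$}{S}}
Let $S_0$ be the quotient of $\bigoplus_YF(Y)\otimes G(Y)$ by the relations
\begin{equation}\label{eq:coend}
F(T)\xi\otimes\gamma=\xi\otimes G(T^t)\gamma.
\end{equation}
Here $T$ is any diagram and $T^t$ is $T$ turned upside down. These relations are stable under concatenation and under the involution, so $S_0$ is a ${}^*$-algebra. For a vertex $u$ let $q_u=1\otimes u$. The corner $q_uS_0q_u$ contains a unital copy of $N$ if $u\in V_-$, and of $M$ if $u\in V_+$. For an edge $e$ put
\[u_e=(\delta/\kappa_e)^{1/4}\,1\otimes\bar e\in q_{e^+}S_0q_{e^-}.\]
Then $u_en=nu_e$ for $n\in N$. Taking for $T$ in \eqref{eq:coend} the two cups and the two caps, we obtain
\begin{align}
u_e^*u_f&=1_{e=f}\,q_{e^-}&&(e^+=f^+),\label{eq:r1}\\
\kappa_e\sum_im_iu_eu_f^*m_i^*&=1_{e=f}\,\delta q_{e^+}&&(e^-=f^-),\label{eq:r2}\\
\sum_{e^-=v}\kappa_eu_e^*xu_e&=\delta E(x)q_v&&(x\in M,\ v\in V_-),\label{eq:r3}\\
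\sum_{e^+=w}u_eu_e^*&=q_w&&(w\in V_+).\label{eq:r4}
\end{align}

\begin{lemma}\label{lem:trace}
The algebra $S_0$ is weakly dense in a von Neumann algebra $S$ with a normal semifinite faithful trace $\Tr$ such that $\Tr(q_v)=\mu(v)$ for $v\in V_-$ and $\Tr(q_w)=\delta\mu(w)$ for $w\in V_+$.
\end{lemma}
\begin{proof}
Both actions are unitary, so they factor through the semisimple Temperley--Lieb--Jones category. Its simple objects are the non-zero Jones--Wenzl projections $f_Y$. Let $F_0(Y)$ and $G_0(Y)$ be the ranges of $f_Y$, and let $d_Y>0$ be its dimension. By semisimplicity and \eqref{eq:coend},
\[S_0=\bigoplus_YF_0(Y)\otimes G_0(Y).\]
Define $\Tr$ as $\Tr_F\otimes\Tr_G$ on the summands of the two empty words, and as zero on the others.

Let $y=\xi\otimes\gamma$ and $y'=\xi'\otimes\gamma'$ lie in the summands of $Y$ and $Y'$. If $Y\neq Y'$, the object $f_{\bar Y}\otimes f_{Y'}$ does not contain the unit, so $\Tr(y^*y')=0$, and likewise $\Tr(y'y^*)=0$. If $Y=Y'$, it contains the unit once, and the projection onto this copy is the compression of $d_Y^{-1}c_Y^tc_Y$. Using \eqref{eq:spherical} we get
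\[\Tr(y^*y')=d_Y^{-1}\langle\xi,\xi'\rangle\langle\gamma,\gamma'\rangle=\Tr(y'y^*).\]
So $\Tr$ is a faithful positive trace on $S_0$. The algebra $S_0$ is generated by the $u_e$ and the copies of $N$ and $M$, hence by partial isometries. Left multiplications are therefore bounded, and $S_0$ is a Hilbert algebra. We let $S$ be its left von Neumann algebra.
\end{proof}

\subsection{Verification of weak injectivity}
Let $\cM=\prod_{w\in V_+}q_wSq_w$, with $M$ embedded diagonally. By \eqref{eq:r1} and \eqref{eq:r4}, the formula
\[\iota(y)_w=\sum_{e^+=w}u_ey_{e^-}u_e^*\]
defines a normal unital embedding of $\prod_{v\in V_-}q_vSq_v$ into $\cM$ which fixes $N$. Call its image $\cN$ and put
\[\cE(x)=\iota(y),\qquad\text{where}\quad y_v=\delta^{-1}\sum_{e^-=v}\kappa_eu_e^*x_{e^+}u_e.\]

\begin{theorem}\label{thm:construction}
The inclusion $\cN\subset\cM$ is a locally trivial representation of $N\subset M$, and $N\subset M$ is weakly injective in it.
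\end{theorem}
\begin{proof}
By \eqref{eq:kappa} and \eqref{eq:r1}, $\cE$ is a conditional expectation onto $\cN$. It extends $E$ by \eqref{eq:r3}. For $x\in\cM$, relations \eqref{eq:r2} and \eqref{eq:r4} give
\[\sum_im_i\cE(m_i^*x)_w=\sum_{e^+=w}\ \sum_{f^-=e^-}\frac{\kappa_f}{\delta}\Bigl(\sum_im_iu_eu_f^*m_i^*\Bigr)x_{f^+}u_fu_e^*=x_w.\]
So we have a representation. The projections $p_e=u_eu_e^*$ commute with $\cN$, sum to $1$, and satisfy $p_e\cM p_e=u_eSu_e^*=\cN p_e$. This is local triviality.

Let $E_v\colon q_vSq_v\to N$ and $E_w\colon q_wSq_w\to M$ be the trace preserving expectations. For $y\in q_vSq_v$ and $x\in M$, Lemma \ref{lem:trace} and \eqref{eq:r3} yield
\[\sum_{e^-=v}\kappa_e^2\,\tau\bigl(xE_{e^+}(u_eyu_e^*)\bigr)=\frac1{\delta\mu(v)}\sum_{e^-=v}\kappa_e\Tr(u_e^*xu_ey)=\frac{\Tr(E(x)y)}{\mu(v)}=\tau(xE_v(y)).\]
Consequently
\begin{equation}\label{eq:balance}
\sum_{e^-=v}\kappa_e^2E_{e^+}(u_eyu_e^*)=E_v(y)\in N.
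\end{equation}

Given $\varepsilon>0$, choose finitely supported non-negative unit vectors $f\in\ell^2(V_-)$ and $g\in\ell^2(V_+)$ with $\sum_ef(e^-)g(e^+)\geq\delta-\varepsilon$. Put $\Phi_\varepsilon(x)=\sum_wg(w)^2E_w(x_w)$. This is a norm one projection of $\cM$ onto $M$. By \eqref{eq:kappa},
\[\sum_e\kappa_e^{-1}\bigl(g(e^+)\pm\kappa_ef(e^-)\bigr)^2=2\delta\pm2\sum_ef(e^-)g(e^+),\]
which is at most $4\delta$ for the upper sign and at most $2\varepsilon$ for the lower one. For $\|y\|\leq1$, identity \eqref{eq:balance}, the bound $\kappa_e\leq\delta$ and the Cauchy--Schwarz inequality now give
\[\Bigl\|\Phi_\varepsilon(\iota(y))-\sum_vf(v)^2E_v(y_v)\Bigr\|\leq\sum_e\bigl|g(e^+)^2-\kappa_e^2f(e^-)^2\bigr|\leq\delta(8\delta\varepsilon)^{1/2}.\]
Let $\Phi$ be a cluster point of $(\Phi_\varepsilon)$, as $\varepsilon\to0$, for pointwise weak$^*$ convergence. It is a norm one projection onto $M$ with $\Phi(\cN)\subseteq N$. By Section \ref{sec:reps}, $\Phi\circ\cE=E\circ\Phi$.
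\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
The implication (i)$\implies$(ii) is Theorem \ref{thm:construction}. Lemma \ref{lem:nowhere} gives (ii)$\implies$(iii), and shows that (iii) holds in the type I case. Assume (iii). If (i) failed, the projection $z$ of Theorem \ref{intro:gap} would satisfy both $z=0$ and $\Phi(z)=1$.
\end{proof}

\section{Examples and applications}\label{sec:examples}
\subsection{Limits of commuting squares}
The index of a subfactor built from a finite dimensional commuting square is the squared norm of its inclusion graph (see \cite{GHJ}, and \cite{PP91} for approximate versions). Membership of the index in $\EE$ requires only that the approximating inclusions be reducible. They may be infinite dimensional, of type II, and have diffuse centres.

\begin{corollary}
Let $N\subset M$ be extremal. Let $(B_n)$ be an increasing sequence of von Neumann subalgebras of $M$ with weakly dense union. Assume that $A_n=E(B_n)$ is contained in $B_n$ and that $B_1$ contains a basis for $E$. If every inclusion $A_n\subset B_n$ is nowhere irreducible, then $[M:N]\in\EE$.
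\end{corollary}
\begin{proof}
Suppose that $\alpha\notin\EE$. The inclusions $A_n\subset B_n$ are $\alpha$-Markov. By Propositions \ref{prop:diagonal} and \ref{prop:small}, the unit of $A_n'\cap B_n$ is a sum of at most $\alpha^2$ projections $p_{j,n}$ with $E(p_{j,n})\cF(p_{j,n})p_{j,n}\leq3p_{j,n}$.

Let $\cN\subset\cM$ be the tracial ultraproduct of these inclusions along a free ultrafilter. By density it contains $N\subset M$, and it is a representation. The weak limit $\Phi\colon\cM\to M$ is a faithful norm one projection with $\Phi(\cN)\subseteq N$. By Theorem \ref{intro:gap}, $\cN\subset\cM$ is irreducible on $1$. The projections $p_j=(p_{j,n})_n$ commute with $\cN$, so they lie in both centres. Thus $\alpha p_j=\cE(p_j)\cF(p_j)p_j\leq3p_j$. This is impossible, since $\alpha>4$ and $\sum_jp_j=1$.
\end{proof}

\subsection{Diffuse centres}\label{sec:trees}
Let $N=R$ and $M=M_3(\mathbb{C})\otimes R$, an extremal inclusion of index $9$. Let the free group on $g_2,g_3$ act freely on a probability space $(Y,\nu)$, preserving $\nu$, and put $g_1=1$. Set $P=L^\infty(Y)\vnt\mathsf{B}(L^2(R))$, with the group acting on the first leg, and $\cM=M_3(\mathbb{C})\otimes P$. Define
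\[\iota(y)=\sum_ie_{ii}\otimes g_i(y),\qquad\cN=\iota(P),\qquad\cE(x)=\iota\Bigl(\frac13\sum_ig_i^{-1}(x_{ii})\Bigr).\]
This is a representation of type I. The subfactor is weakly injective in it: integrate over $Y$ and apply a norm one projection of $\mathsf{B}(L^2(R))$ onto $R$. The inclusion graph joins $y$ to $g_1y$, $g_2y$ and $g_3y$ in a second copy of $Y$. Its components are $3$-regular trees, of squared norm $8$. So the equality in Theorem \ref{intro:atomic} does not extend to diffuse centres.

\subsection{Non-extremal subfactors}
For every $\alpha>4$, Jones \cite{Jon83} constructed a locally trivial subfactor of $R$ of index $\alpha$ and minimal index $4$. It is a representation of itself, and it is weakly injective there with $\Phi=\id$. Hence extremality cannot be dropped from Theorems \ref{intro:main} and \ref{intro:gap}.

\end{document}
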